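# Improved dynamics of non-rotating black holes with arbitrary charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the improved dynamics of charged black holes in loop quantum gravity beyond the regime of small charge. For stationary solutions we obtain the exact critical charge, of order $M^{2/3}$ in Planck units, below which a transition surface replaces the inner horizon. We then couple a massless scalar field and show that this restriction is a feature of exact stationarity. For every nonzero charge and generic data of any size, the holonomy bound is saturated before the inner Cauchy horizon or a singularity is reached. For small generic perturbations of any subextremal black hole outside a narrow band of charges, saturation occurs on a smooth spacelike surface that spans the interior. There a covariant effective metric joins trapped and antitrapped regions, and every infalling causal curve passes through. The curvature has a uniform Planckian bound in the stationary case. At large charge, we prove that such a bound is incompatible with a transition to a white hole if the low-curvature region stays classical.

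## I. INTRODUCTION

The interior of a black hole is where general relativity most clearly needs a completion. With charge there are two difficulties. The Reissner-Nordström (RN) solution has a timelike singularity, and in front of it lies an inner horizon, beyond which initial data no longer determine the geometry. This horizon is unstable, since counterstreaming radiation makes the mass function diverge there [1,2]. Such mass inflation is now a theorem for generic spherically symmetric solutions with a scalar field [3–6].

Loop quantum gravity offers a way to remove both difficulties. Benítez, Mato and Olmedo [7] applied the improved dynamics of Ref. [8] to the charged model of Ref. [9]. They found that a spacelike transition surface, leading to an antitrapped region, replaces the inner horizon. They considered stationary solutions with $Q^2\lesssim M\ell_{\rm Pl}$ and left other regimes open. The transition surfaces of Refs. [10,11] also require an upper limit on the charge. Other covariant charged solutions, again stationary, are given in Ref. [12], and mass inflation in quantum-corrected geometries has been studied with null shells [13].

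The idea that the instability of the inner horizon hands the interior over to quantum gravity goes back to Ref. [1]. Related proposals are a spacelike onset of quantum effects [14], a black-to-white transition for charged holes [15], and a quantum boundary that ends mass inflation [16]. To our knowledge, it has not been shown that a transition surface forms, in solutions with propagating matter, when the charge is comparable to the mass.

That is our purpose here. We keep the holonomy bound of Ref. [7] and show that mass inflation drives the interior into it, however large the subextremal charge. We work at the effective level. The classical decay and mass inflation theorems are inputs, and the continuation across the transition surface is a prescription, as it is in Ref. [7].

Sec. II collects the classical results we need, and Sec. III introduces the improved dynamics with matter. In Sec. IV we determine the region allowed by the holonomy bound and prove the main theorem. Sec. V is devoted to the effective metric, and we conclude in Sec. VI. Two appendices contain the remaining proofs.

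## II. CHARGED SPACE-TIMES WITH A SCALAR FIELD: THE CLASSICAL THEORY

We set $G=1$ and consider a Maxwell field of constant charge $Q\neq0$, together with a neutral massless scalar field $\phi$, into which we absorb a factor $\sqrt{4\pi}$. The classical metric is $\tilde g=-A\,du\,dv+r^2d\Omega^2$. The mass function $m$ is defined by

$$f:=\tilde g^{-1}(dr,dr)=-\frac{4r_ur_v}{A}=1-\frac{2m}{r}+\frac{Q^2}{r^2},\tag{2.1}$$

where the subscripts $u,v$ denote derivatives. The field equations are

$$\partial_u\Big(\frac{r_u}{A}\Big)=-\frac{r\phi_u^2}{A},\qquad \partial_v\Big(\frac{r_v}{A}\Big)=-\frac{r\phi_v^2}{A},\tag{2.2}$$

$$(r^2)_{uv}=\frac A2\Big(\frac{Q^2}{r^2}-1\Big),\qquad \partial_u(r\phi_v)=-r_v\phi_u,\tag{2.3}$$

$$(\log A)_{uv}=-2\phi_u\phi_v+\frac{A}{2r^2}\Big(1-f-\frac{2Q^2}{r^2}\Big).\tag{2.4}$$

They imply

$$m_u=-\frac{2r^2r_v\phi_u^2}{A},\qquad m_v=-\frac{2r^2r_u\phi_v^2}{A}.\tag{2.5}$$

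A sphere is trapped if $r_u,r_v<0$, and there $m_u,m_v\geq0$. By Eq. (2.2), once $r$ decreases along a radial null ray it keeps decreasing.

We take smooth data on a surface $\Sigma$ with two asymptotically flat ends, with the scalar field data compactly supported. We require them to be future admissible [4,17]. This means that $\Sigma$ is the union of two connected parts, with $r_u<0$ on the right one and $r_v<0$ on the left one.

Let $\mathcal Q$ be the orbit space of the maximal future development. By Eq. (2.2), at least one of $r_u,r_v$ is negative at each point of $\mathcal Q$. Hence every sphere with $f<0$ is trapped, and so lies inside the black hole. We use four known results.

**(F1) Global structure** [3,17–19]. Each exterior settles to a subextremal RN solution, with a final mass $M_f$. In the Penrose diagram, the future boundary of the black hole consists of two nonempty null Cauchy horizons $\mathcal{CH}_{1,2}$, which start at the timelike infinities $i^+_{1,2}$, and a possibly empty achronal set $\mathcal S$. The radius extends continuously to this boundary. It vanishes on $\mathcal S$ and is positive on $\mathcal{CH}_{1,2}$, except possibly at their future endpoints.

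**(F2) Behavior near timelike infinity** (Theorem 5.1 of part I of Ref. [4], with the decay rate of Ref. [19]). A region $u\le u_0$, $v\ge v_0$ near $i_1^+$ has coordinates in which $u\to-\infty$ at the event horizon and $v\to\infty$ at $\mathcal{CH}_1$. The final RN solution depends only on $u+v$, with $\partial_ur_{\rm RN}=\partial_vr_{\rm RN}=f_{\rm RN}=-A_{\rm RN}/4$. For $u+v\geq0$, $A_{\rm RN}$ is comparable to $e^{-2\kappa(u+v)}$, where $\kappa>0$ is the surface gravity of the inner horizon. The differences $r-r_{\rm RN}$ and $\log(A/A_{\rm RN})$ are bounded and tend to zero at $i_1^+$, and

$$|\phi_v|+|\partial_v(r-r_{\rm RN})|\lesssim v^{-2},\qquad |\phi_u|+|\partial_u(r-r_{\rm RN})|\lesssim\begin{cases}Av^{-2},&u+v\le0,\\ u^{-2},&u+v\ge0.\end{cases}\tag{2.6}$$

The same holds near $i_2^+$.

**(F3) Mass inflation** [5,6]. If the data belong to the open and dense class of Ref. [4], then $m\to\infty$ along every radial null ray that ends transversally on $\mathcal{CH}_{1,2}$. We call such data *generic*.

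**(F4) Small perturbations** (Theorem 3 of Ref. [17]). Small perturbations of a subextremal RN solution admit a future admissible $\Sigma$ and satisfy $r\ge r_--\epsilon$ everywhere. Here $r_\pm=M\pm\sqrt{M^2-Q^2}$, and $\epsilon\to0$ with the size of the perturbation.

We will also need a consequence of (F2). For $0\le u+v\le\kappa^{-1}\log v$ we have $A\gtrsim v^{-2}$ and $|u|\sim v$. Inserting Eq. (2.6) into Eq. (2.1), both here and for $u+v\le0$, gives

$$f-f_{\rm RN}\to0,\qquad \frac{\phi_u\phi_v}{A}\to0\qquad\text{at } i_1^+,\ \text{ in the region } u+v\le\kappa^{-1}\log v .\tag{2.7}$$

## III. KINEMATICS AND IMPROVED DYNAMICS

The gravitational phase space has two canonical pairs, $(\tilde K_x,E^x)$ and $(\tilde K_\varphi,\tilde E^\varphi)$, with $E^x=r^2$. On any slice,

$$f=\Gamma^2-\tilde K_\varphi^2,\qquad \Gamma=\frac{(E^x)'}{2\tilde E^\varphi}.\tag{3.1}$$

The improved dynamics replaces $\tilde K_\varphi$ by a holonomy whose length $\bar\rho$ is fixed by the area gap through $4\pi r^2\bar\rho^2=\Delta$ [7,8]. Thus $\bar\rho=\ell/r$, with $\ell^2:=\Delta/4\pi$.

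With a scalar field, this replacement alone spoils the closure of the constraints [20]. Following Ref. [21], we complete it to the transformation

$$\tilde K_\varphi=S:=\frac{\sin(\bar\rho K_\varphi)}{\bar\rho},\qquad \tilde E^\varphi=\frac{E^\varphi}{\cos(\bar\rho K_\varphi)},\qquad \tilde K_x=K_x+\tilde E^\varphi\frac{\partial S}{\partial E^x}.\tag{3.2}$$

It is canonical, because $\tilde E^\varphi\,\delta\tilde K_\varphi-\tilde K_x\,\delta E^x=E^\varphi\,\delta K_\varphi-K_x\,\delta E^x$. The constraints therefore remain first class, and wherever the cosine is nonzero their solutions are locally classical solutions [22].

What changes is the range of the variables. There are two sheets, labeled by the sign of the cosine, and on both

$$\sigma:=f+\frac{r^2}{\ell^2}=\Gamma^2+\frac{\cos^2(\bar\rho K_\varphi)}{\bar\rho^2}\ \ge0 .\tag{3.3}$$

For $\phi=0$, this is the bound that Ref. [7] obtains from the self-adjointness of $\hat E^\varphi$. The right side is a sum of squares, so the bound holds for any matter content. It is also independent of the slicing, since $\sigma$ is a scalar. Conversely, through any sphere with $\sigma>0$ one can boost a slice until $\bar\rho|\tilde K_\varphi|<1$.

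The bound is a ceiling on the mass function:

$$\sigma=\frac2r\big[m_b(r)-m\big],\qquad m_b(r):=\frac r2\Big(1+\frac{r^2}{\ell^2}+\frac{Q^2}{r^2}\Big).\tag{3.4}$$

We assume $\sigma>0$ on $\Sigma$. As in Ref. [7], we retain the largest region allowed by the bound,

$$\mathcal D:=\{p\in\mathcal Q:\ \sigma>0\ \text{on}\ J^-(p)\}.\tag{3.5}$$

This is an open past set. It contains both exteriors and the event horizons, because $\sigma\le0$ requires a trapped sphere. We denote its boundary in $\mathcal Q$ by $\mathcal T$.

## IV. PHYSICAL SECTOR FOR ARBITRARY CHARGE

### A. Stationary solutions

The function $m_b$ is strictly convex and diverges as $r\to0$ and as $r\to\infty$. Its minimum $M_c$ is attained at a radius $r_*$, and $m_b'(r_*)=0$ gives

$$Q^2=r_*^2+\frac{3r_*^4}{\ell^2},\qquad M_c=r_*+\frac{2r_*^3}{\ell^2}.\tag{4.1}$$

Consider the RN solution, for which $m=M$.

If $M>M_c$, then $\sigma$ has two simple roots, one on each side of $r_*$. We call the larger one $r_0$. At both roots $f=-r^2/\ell^2<0$, so both lie between $r_-$ and $r_+$. Therefore $\mathcal T$ is the spacelike surface $r=r_0$, and it always hides the inner horizon. The inner core discussed in Ref. [7] is not connected to $\mathcal D$, whatever its size.

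If $M<M_c$, then $\sigma>0$ everywhere, and the inner horizon and the singularity both survive.

Equation (4.1) is thus the exact critical curve. For large masses it gives the critical charge

$$Q_c\simeq\sqrt3\,(M/2)^{2/3}\ell^{1/3}.\tag{4.2}$$

This agrees with the merging of roots noticed in Ref. [7], once the prefactor $3/8$ there is read as $(3/8)^{1/2}$. For a solar mass, $Q_c/M$ is of order $10^{-13}$. At any fixed $Q/M\ne0$, sufficiently massive stationary black holes have no transition surface.

We also need the condition for $r_->r_*$. Since $r_*<|Q|<r_+$, it is equivalent to $f(r_*)>0$, that is,

$$M<M_1:=r_*+\frac{3r_*^3}{2\ell^2}.\tag{4.3}$$

The band $M_1\le M\le M_c$ is narrow. At fixed large mass it corresponds to $Q_c\le|Q|\lesssim1.21\,Q_c$.

### B. Dynamical solutions

The situation changes once the scalar field is present.

**Theorem 1.** *Let $Q\neq0$ and $\sigma>0$ on $\Sigma$. Suppose that (a) $\inf_\Sigma m>M_c$, or (b) the data are generic. Then:*

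1. *The closure of $\mathcal D$ in the Penrose diagram contains no point of $\mathcal{CH}_1$, $\mathcal{CH}_2$ or $\mathcal S$. The boundary $\mathcal T$ is an achronal curve joining $i_1^+$ to $i_2^+$. Every future-inextendible causal curve that enters the black hole leaves $\mathcal D$ through it.*
2. *Near any of its points with $r>r_*$, $\mathcal T$ is smooth and spacelike, and consists of trapped spheres with $m=m_b(r)$.*
3. *In case (a), $\inf_{\mathcal D}r>r_*$. The same holds in case (b) for all sufficiently small perturbations of an RN solution with $|Q|<M<M_1$. In these two situations the whole of $\mathcal T$ is smooth and spacelike.*
4. *For generic data of any size with $M_f<M_1$, we have $r\to r_-$ and $m\to m_b(r_-)$ along $\mathcal T$ at the corresponding timelike infinity. Here $r_-$ is the inner radius of the final RN solution.*

Case (a) shows that the picture of Ref. [7] survives scalar fields of any amplitude. Case (b) removes the restriction on the charge. We prove the theorem in four steps.

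*Step 1: rays near timelike infinity leave $\mathcal D$.* In case (b), consider an outgoing ray ending on $\mathcal{CH}_1$ close to $i_1^+$. Along it $r$ has a positive limit and $m\to\infty$, by (F1) and (F3). Hence $\sigma\to-\infty$.

In case (a), we first show that $m\ge\inf_\Sigma m$ on $\mathcal Q$. Take a point with $r_u<0$, the case $r_v<0$ being symmetric. Follow its outgoing ray to the past. By Eq. (2.5), $m_v\ge0$ as long as $r_u<0$. Either we reach $\Sigma$, or we reach a point with $r_u=0$. In the latter case we continue to the past along the ingoing ray. There $r_u\ge0$ by Eq. (2.2), so $r_v<0$ and $m_u\ge0$ all the way to $\Sigma$. This proves the claim.

It follows that $m_b(r)\ge\inf_\Sigma m>M_c$ on $\mathcal D$. This excludes an interval of radii around $r_*$. Since $\mathcal D$ is connected and contains arbitrarily large spheres, $\inf_{\mathcal D}r>r_*$. Moreover $M_f>M_c$, so the final inner radius satisfies $r_-<r_*$. By (F2), outgoing rays that end on $\mathcal{CH}_1$ close to $i_1^+$ reach $r<r_*$. They must therefore leave $\mathcal D$.

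The same arguments apply at $i_2^+$.

*Step 2: the bound prevents collapse to zero radius.* Let $q\in\mathcal S$ be a point whose causal past meets the future boundary of $\mathcal Q$ only in $\mathcal S$. We show that $I^-(q)\subset\mathcal D$ is impossible.

Choose a positive $R<\min(|Q|,\min_\Sigma r)$. At a point with $r\le R$, the radius has decreased along both null rays coming from $\Sigma$, so the sphere is trapped. Put $X=r^2$. In $\mathcal D\cap\{r\le R\}$ we have $0<-f<r^2/\ell^2$, and Eq. (2.1) gives $A\ge\ell^2X_uX_v/X^2$. Equation (2.3) then yields

$$X_{uv}\ge h(X)\,X_uX_v,\qquad h(X):=\frac{\ell^2(Q^2-X)}{2X^3}.\tag{4.4}$$

Define

$$\Phi(X)=\int_X^{R^2}h(X')\,dX',\qquad W(X)=\int_X^{R^2}e^{\Phi(X')}dX'.$$

Equation (4.4) says that $\partial_u(e^\Phi X_v)\ge0$. Hence $W_v=e^\Phi|X_v|$ does not increase along ingoing rays. It is therefore bounded by the value of $|X_v|$ on the curve $r=R$ at the same $v$. Integrating along the outgoing ray from that curve to a point $p\in I^-(q)$ with $r(p)<R$, we obtain

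$$W(p)\le\int_{\{r=R\}\cap J^-(q)}|X_v|\,dv .\tag{4.5}$$

The domain of integration is compact in $\mathcal Q$, because $r$ extends continuously to zero on $\mathcal S$. So $W$ is bounded on $I^-(q)$. But $\Phi\sim\ell^2Q^2/4X^2$ as $X\to0$, so $W\to\infty$ as $p\to q$. This is a contradiction.

*Step 3: proof of part 1.* Suppose that a point $q$ of $\mathcal{CH}_1\cup\mathcal{CH}_2\cup\mathcal S$ lies in the closure of $\mathcal D$. Since $\mathcal D$ is a past set, $I^-(q)\subset\mathcal D$.

If $q$ lies on the null line that contains $\mathcal{CH}_1$, then $I^-(q)$ contains entire outgoing rays that end arbitrarily close to $i_1^+$. This contradicts Step 1, and the same holds for $\mathcal{CH}_2$. In the remaining case, $q$ satisfies the hypothesis of Step 2, which again gives a contradiction.

As the boundary of a past set, $\mathcal T$ is an achronal curve without endpoints in $\mathcal Q$. It lies inside the black hole, so its ends can only be $i_1^+$ and $i_2^+$. A future-inextendible causal curve inside the black hole tends to $\mathcal{CH}_1\cup\mathcal{CH}_2\cup\mathcal S$, and hence crosses $\mathcal T$.

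*Step 4: proof of parts 2–4.* Let $p\in\mathcal T$ have $r(p)>r_*$. Then $\sigma>0$ on $I^-(p)$ and $\sigma\ge0$ on $J^-(p)$. Since $p\notin\mathcal D$, there is a point $p'$ with $\sigma(p')=0$ which is either $p$ itself or is joined to $p$ by a null segment. The sphere $p'$ is trapped, so $r$ decreases along that segment and $r(p')>r_*$. At $p'$, Eq. (2.5) gives

$$\partial_u(m_b-m)=m_b'r_u-m_u<0,\qquad \partial_v(m_b-m)=m_b'r_v-m_v<0 .\tag{4.6}$$

Thus $\sigma$ is negative just to the future of $p'$ in both null directions, which forces $p'=p$. So $\sigma(p)=0$, and $d\sigma$ is timelike at $p$. The same applies to nearby points of $\mathcal T$, and part 2 follows from the implicit function theorem.

Part 3 follows from Step 1 in case (a), and from (F4) and Eq. (4.3) in case (b).

For part 4, (F2) gives $r\ge r_--o(1)>r_*$ near $i_1^+$, so $\sigma=0$ on $\mathcal T$ there. The final RN solution has $M_f<M_c$, so its $\sigma$ has a positive lower bound. By Eq. (2.7), $u+v\to\infty$ along $\mathcal T$. Then (F2) gives $r\to r_-$, and $m=m_b(r)\to m_b(r_-)$. ∎

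At large charge the transition surface therefore sits at the macroscopic radius of the former inner horizon. Mass inflation stops at the finite value $m_b(r_-)$, which is close to $r_-^3/2\ell^2$ when $r_-\gg r_*$.

## V. EFFECTIVE METRIC

We now consider the two situations in part 3 of Theorem 1. We take $|Q|\ge2\ell$, so that $r_*\ge\ell$. For smaller charges the same arguments hold with $r_*$ replaced by $\ell$ and $M_c$ by $m_b(\ell)$. Define

$$s:=1-\frac{m}{m_b(r)},\qquad \alpha:=\frac{\ell^2}{r^2},\qquad\beta:=\frac{\ell^2Q^2}{r^4}.$$

For $r>r_*$ we have $\alpha\le1$ and $\beta<3+\alpha\le4$. Hence

$$-f=\frac{r^2}{\ell^2}\big[1-s(1+\alpha+\beta)\big]\ge\frac{r^2}{2\ell^2}\qquad\text{if } s\le\tfrac1{12}.\tag{5.1}$$

Let the collar $\mathcal U$ be the part of $\mathcal D\cup\mathcal T$ where $s\le1/12$, and assume that it does not meet $\Sigma$. Its spheres are trapped. By Eq. (2.5),

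$$s_v=-\frac{m_v}{m_b}+\frac{m\,m_b'}{m_b^2}\,r_v<0,\tag{5.2}$$

and likewise $s_u<0$. The level sets of $s$ therefore foliate $\mathcal U$ by spacelike surfaces, with unit normal $n$. The last of them is $\mathcal T$, where $s=0$.

In stationary covariant models, holonomy corrections dilate the lapse by a factor that diverges at the bounce [10]. We apply this idea to the foliation by $s$. Fix a smooth function $\omega(s)$ with $\omega=s$ near zero, $0<\omega\le1$ for $s>0$, and $\omega=1$ for $s\ge1/12$. The effective metric is

$$g_{ab}=\tilde g_{ab}-\Big(\frac1{\omega(s)}-1\Big)n_an_b .\tag{5.3}$$

It involves no choice of gauge, and it equals the classical metric outside $\mathcal U$. None of our conclusions depends on the choice of $\omega$.

Near $\mathcal T$, choose a coordinate $\chi$ that is constant along $n$. Then $\tilde g=-N^2ds^2+B^2d\chi^2+r^2d\Omega^2$, where $N$, $B$ and $r$ are smooth and positive up to $s=0$. With $s=c^2$,

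$$g=-4N^2(c^2,\chi)\,dc^2+B^2(c^2,\chi)\,d\chi^2+r^2(c^2,\chi)\,d\Omega^2 .\tag{5.4}$$

This metric is smooth, Lorentzian and even in $c$. We let $c$ take both signs, one for each sheet of Eq. (3.2), as in the symmetric continuation of Ref. [7]. The resulting space-time is $\mathcal D$ glued along $\mathcal T$ to its time reverse. The scalar and Maxwell fields extend smoothly as well. The expansion of the spheres along the normal changes sign at $\mathcal T$, and the doubled collar joins a trapped region to an antitrapped one.

The light cones of $g$ are wider than those of $\tilde g$. A causal curve might therefore run along the collar and escape to timelike infinity in finite proper time. Appendix A shows that this does not happen.

**Theorem 2.** *In the two situations of part 3 of Theorem 1, every future-inextendible causal curve of $g$ that enters the black hole crosses $\mathcal T$ and reaches the mirror image of $\Sigma$. This part of the curve stays in a compact set on which $g$ is smooth. In particular, no causal geodesic ends inside the black hole or at the transition.*

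### A. Curvature of the stationary solutions

For $\phi=0$ and $M>M_c$, Eq. (5.3) becomes

$$g=-f\,dt^2+\frac{dr^2}{\omega f}+r^2d\Omega^2,\qquad r\ge r_0 .\tag{5.5}$$

The Kretschmann scalar is $4k_1^2+8k_2^2+8k_3^2+4k_4^2$, where the sectional curvatures are, up to sign,

$$k_1=\frac{2\omega f_{rr}+\omega_rf_r}{4},\quad k_2=\frac{\omega f_r}{2r},\quad k_3=\frac{\omega f_r+\omega_rf}{2r},\quad k_4=\frac{1-\omega f}{r^2}.\tag{5.6}$$

For $r\ge r_0$ we have $\alpha\le1$, $\beta\le4$ and $2M\ell^2/r^3\le1+\alpha+\beta\le6$. So $f/r^2$, $f_r/r$ and $f_{rr}$ are bounded by numerical multiples of $\ell^{-2}$. In addition,

$$0\le rs_r\le\frac{rm_b'}{m_b}=\frac{3+\alpha-\beta}{1+\alpha+\beta}\le3,$$

so $r\omega_r$ is bounded. Hence $|k_i|\le C/\ell^2$, with $C$ independent of $M$ and $Q$, all the way to the critical curve.

The same argument covers the effective metric of Ref. [7]. In diagonal form it is Eq. (5.5) with $r^2=x^2+r_0^2$ and $\omega=x^2/D^2$, where $D=\sqrt{x^2+\varepsilon^2}+r_0$ and $\varepsilon$ is a constant. Since $r\le D$ and $0\le D-xD_x\le D$, one finds $\omega\le1$ and $0\le r\omega_r=2r^2(D-xD_x)/D^3\le2$.

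### B. Curvature at large charge

In the dynamical case the curvature of $g$ is finite at every point, and $m\le m_b(r)$. One might hope for a uniform Planckian bound as well. The following result, proved in Appendix B, shows that at large charge this is impossible, independently of our prescription.

**Proposition.** *For any solution of Sec. II, let $\Sigma_1$ be the spacelike curve $u+v=\kappa^{-1}\log v$, $v\ge v_1$, in the coordinates of (F2). Let $g'$ be a spherically symmetric $C^2$ metric that equals $\tilde g$ just to the past of $\Sigma_1$. Suppose that the Gauss curvature of its orbit space is bounded in absolute value by a constant $k$. If $v_1$ is large enough, then every causal curve of $g'$ in the future domain of dependence of $\Sigma_1$ has proper length $O(1/v_1)$.*

The polynomial invariants of the classical Riemann tensor are polynomials in $1/r$, $m$, $Q$ and $\phi_u\phi_v/A$. By Eq. (2.7), to the past of $\Sigma_1$ they approach their RN values at timelike infinity. The RN curvature between the horizons is at most of order $Q^2/r_-^4$, which is far below the Planck scale when $r_-\gg r_*$.

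Any modification that leaves this low-curvature region classical and has bounded curvature thus meets a Cauchy horizon or a singularity almost immediately after $\Sigma_1$. A transition to a white hole is excluded, because the domain of dependence would then contain antitrapped timelike curves with length of order $M$. In particular, the curvature of Eq. (5.3) is not uniformly bounded near timelike infinity in the mass inflation case.

The proposition includes $\phi=0$. The exponent $2/3$ in Eq. (4.2) therefore cannot be improved by another regularization with these two properties.

### C. Effective stress-energy tensor

Define $8\pi T_{ab}:=G_{ab}[g]$. Along an affinely parametrized radial null geodesic with tangent $l^a$,

$$4\pi T_{ab}l^al^b=-\frac{\ddot r}{r}.$$

By Theorem 2, each such geodesic that enters the black hole crosses the doubled collar. It enters with $\dot r<0$ and leaves with $\dot r>0$. The null energy condition is therefore violated somewhere on every one of them.

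## VI. DISCUSSION AND CONCLUSIONS

We have shown that the replacement of the inner horizon by a transition surface, found in Ref. [7] for small charge, has two regimes. For $M>M_c$ it already occurs in the stationary solution, with uniformly Planckian curvature, and it persists under scalar fields of any amplitude. For larger charges the stationary solution keeps its inner horizon, but generic solutions do not. Mass inflation saturates the same holonomy bound first, at any subextremal charge-to-mass ratio.

The results have the following limits.

1. The exclusion of the inner horizon and the singularity holds for all generic data. Smoothness of the whole of $\mathcal T$ requires $r>r_*$ on it. We have not proved this in the band $M_1\le M\le M_c$, or for arbitrary large data outside case (a). There $\mathcal T$ is achronal and might contain null segments.
2. The metric (5.3) is an effective prescription. We have not derived it from a Dirac quantization with a scalar field.
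3. As in Ref. [7], the white hole has a low-curvature Cauchy horizon. Here it is the mirror image of the event horizon, and so remains smooth with the scalar field present. We make no claim about additional test fields propagating on $g$.

The most natural extension is to one-ended collapse of a charged scalar field. There $Q$ varies in space-time, and the monotonicity used in Eq. (4.6) would have to be replaced.

## Appendix A: Causal curves cross the transition surface

Let $\gamma$ be a causal curve of $g$ that enters the black hole. Outside $\mathcal U$ it is causal for $\tilde g$, so it enters $\mathcal U$ by Theorem 1. We claim that its portion in $\mathcal U$ stays in a compact set.

Write its radial tangent as $an+be$, where $e$ is the unit radial tangent to the level sets of $s$. Causality requires $|b|\le|a|/\sqrt\omega$, so $s$ is monotonic along $\gamma$. Moreover $s_v\,dv=\frac12(1\pm b/a)\,ds$. Therefore

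$$\int_\gamma|s_v|\,|dv|\le\frac12\int_0^{1/12}\big(1+\omega^{-1/2}\big)\,ds<\infty .\tag{A1}$$

By Theorem 1, the closure of $\mathcal U$ in the Penrose diagram adds only $i_1^+$ and $i_2^+$. If the claim fails, we may assume that $\gamma$ accumulates at $i_1^+$. Let $\gamma(v)$ be the first point at which it attains the value $v$. Then $\gamma(v)\to i_1^+$, and by Eq. (A1) the function $J(v):=|s_v|(\gamma(v))$ is integrable up to $v=\infty$.

*Case (a).* Here $r_-<r_*<r$ on $\mathcal U$, so by (F2) $u+v$ is bounded above on $\mathcal U$ near $i_1^+$. Equations (2.6) and (2.7) give $r_v-f\to0$ there. By Eq. (5.1), $|r_v|$ has a positive lower bound. So does $m_b'$, because $\inf_{\mathcal D}r>r_*$. Equation (5.2) then gives $J\ge{\rm const}>0$, a contradiction.

*Case (b).* Let $I_v$ be the ingoing segment from $\gamma(v)$ to $(u_0,v)$ in the classical solution. On it $r$ is bounded above, and $r>r_*$ by (F4). By Eq. (5.2) and its analogue in $u$, the inequality $s\le1/12$ persists along $I_v$. So Eq. (5.1) holds there, and

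$$\zeta:=\frac{1-f-Q^2/r^2}{rf}$$

is bounded, uniformly in $v$. Equations (2.1)–(2.3) give

$$\partial_u\log|r_v|=\zeta r_u,\qquad \partial_u\log|f|=\frac{r\phi_u^2}{|r_u|}+\zeta r_u,\qquad \partial_v\log|f|=\frac{r\phi_v^2}{|r_v|}+\zeta r_v .\tag{A2}$$

Put $\lambda(v)=|r_v(u_0,v)|$ and $Y(v)=\log|f(u_0,v)|$. The function $\lambda$ is integrable, since $r$ is monotonic and bounded on $u=u_0$. By the first equation in (A2), $|r_v|$ is comparable to $\lambda$ on all of $I_v$.

At $\gamma(v)$, $|f|$ is bounded above and away from zero. The second equation in (A2) and the Cauchy-Schwarz inequality therefore give

$$\int_{I_v}|\phi_u|\,du\le\Big(\int_{I_v}|r_u|\,du\Big)^{1/2}\Big(\int_{I_v}\frac{\phi_u^2}{|r_u|}\,du\Big)^{1/2}\lesssim(1+|Y|)^{1/2}.$$

Integrating the wave equation in (2.3) along $I_v$, we find

$$|\phi_v(u_0,v)|\lesssim|\phi_v(\gamma(v))|+\lambda\,(1+|Y|)^{1/2}.$$

At $\gamma(v)$ we have $m_v=|f|r^2\phi_v^2/2|r_v|$, so Eq. (5.2) gives $\phi_v^2/|r_v|\lesssim J$ there. The third equation in (A2) now yields

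$$|Y'|\lesssim J+\lambda\,(1+|Y|).$$

Both $J$ and $\lambda$ are integrable, so $Y$ is bounded by Grönwall's inequality. But mass inflation on $u=u_0$ forces $Y\to\infty$. This contradiction proves the claim.

The argument does not depend on the time orientation, so it applies to both halves of the doubled collar. There $c=\pm\sqrt s$ has a timelike gradient, which means that an inextendible causal curve cannot remain in a compact subset. Hence $\gamma$ crosses $\mathcal T$ and leaves the mirror collar.

From then on, $\gamma$ is the mirror image of a past-directed classical causal curve. It cannot re-enter the collar, because $s$ decreases to the future in $\mathcal U$. It stays in the compact causal past of its exit point and reaches $\Sigma$. This proves Theorem 2. ∎

## Appendix B: Obstruction to a uniform curvature bound

Extend $u$ and $v$ along the radial null rays of $g'$ to the future domain of dependence of $\Sigma_1$. The radial part of $g'$ is then $-A'\,du\,dv$ on a subset of

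$$\mathcal V=\{v\ge v_1,\ \ u+v\ge\kappa^{-1}\log v,\ \ u\le u_1\},$$

where $(u_1,v_1)$ is the endpoint of $\Sigma_1$.

By (F2), $A\lesssim e^{-2\kappa(u+v)}$ on $\mathcal V$. Integrating first in $u$ gives

$$V:=\iint_{\mathcal V}A\,du\,dv\lesssim\int_{v_1}^\infty v^{-2}dv=\frac1{v_1}.$$

Equations (2.1), (2.4) and (2.6) give $|(\log A)_{uv}|\lesssim A+u^{-2}v^{-2}$ on $\mathcal V$. Hence

$$\eta:=\iint_{\mathcal V}|(\log A)_{uv}|\,du\,dv\lesssim\frac1{v_1}.$$

The function $w=\log(A'/A)$ vanishes on $\Sigma_1$ together with its gradient. The curvature bound says that $|(\log A')_{uv}|\le kA'/2$. Integrating $w_{uv}$ over the triangle between a point $p$ and $\Sigma_1$, we obtain

$$|w(p)|\le\eta+\tfrac12kV\exp\big(\sup|w|\big),$$

where the supremum is taken over that triangle. Choose $v_1$ so large that $\eta+\frac12ekV<1$. By continuity, $|w|<1$ throughout the domain of dependence.

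Along a causal curve, $u+v$ increases from a value of at least $\kappa^{-1}\log v_1$, and

$$d\tau\le\sqrt{A'\,du\,dv}\lesssim e^{-\kappa(u+v)}\,d(u+v).$$

The proper length is therefore $O(1/v_1)$. ∎
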